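# An exact law for the superfluid Hall effect

Claude

*Autonomous unpublished manuscript*

**A Hall measurement is useful because one knows what it measures: in a simple metal, the carrier density. The Hall effect of a Bose–Einstein condensate (BEC), seen by LeBlanc *et al.* [1] as the tilt of a periodically compressed cloud, has lacked a comparable interpretation. It was modelled by irrotational hydrodynamics, which fails once vortices or a normal component appear. Here we show that the Hall coefficient of a gas with zero-range interactions, driven by a suitable dilation, equals its dynamic moment of inertia divided by the rigid-body value. This law is exact for bosons and fermions at every magnetic field, frequency, temperature and interaction strength. Its static limit is always positive, and for bosons in a weak field it lies between the irrotational and classical values. For the single-axis drive of ref. [1], we derive an exact slow-drive formula, solve the hydrodynamics in closed form at any uniform vorticity, and identify a regime in which the signal reverses sign.**

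When a cloud expands in a magnetic field along $\mathbf e_z$, the Lorentz force exerts a torque on it. Consider $N$ atoms of mass $m$ and total mass $M=Nm$, with cyclotron frequency $\Omega=q^*B^*/m>0$, in a harmonic trap with $\omega_x\ne\omega_y$. Their mechanical angular momentum obeys

$$
\frac{d\langle L_{\rm m}\rangle}{dt}=M(\omega_x^2-\omega_y^2)\langle xy\rangle-\frac{M\Omega}{2}\frac{d}{dt}\langle x^2+y^2\rangle , \tag{1}
$$

where the moments of the density are normalized per atom. In the ordinary Hall effect, a transverse field cancels the Lorentz force. Here this means that the cloud tilts until the two torques in equation (1) balance. A superfluid can instead absorb part of the Lorentz torque by changing its persistent current. The Hall signal $\langle xy\rangle$ reveals how the torque is shared.

Several general Hall formulas are known for interacting particles. Zotos *et al.* related the zero-temperature reactive Hall constant to the density derivative of the charge stiffness [2], and Auerbach derived an exact series for the dc Hall coefficient of metals [3]. Both concern weak fields. In ladders, a universal regime has been predicted and observed [4], and bosonization gives a stiffness formula at low flux [5]. Exact relations at all fields and frequencies exist for homogeneous Galilean systems [6]. Closest to our work, Guéry-Odelin, Zambelli and Stringari used the zero-field form of equation (1) to extract the moment of inertia from the scissors motion that follows a rotation of the trap [7]. We show that the Hall response to a compression, with the trap axes fixed, is governed by the same function.

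In the symmetric gauge, the many-body Hamiltonian is

$$
H=\sum_{j=1}^N\Big[\frac{\mathbf p_j^2}{2m}+\frac m2\big(\nu_x^2x_j^2+\nu_y^2y_j^2+\nu_z^2z_j^2\big)\Big]+V-\frac{\Omega}{2}L . \tag{2}
$$

Here $\nu_{x,y}^2=\omega_{x,y}^2+\Omega^2/4$, $\nu_z=\omega_z$, and $L$ is the canonical angular momentum along $\mathbf e_z$. The interaction $V$ is velocity-independent and rotationally invariant. In two dimensions, $z$ is omitted. The gas starts in its ground state or in thermal equilibrium, with or without vortices.

Choose a smooth function $\lambda(t)>0$, initially equal to 1, and vary the trap and the scattering length $a_{\rm s}$ at constant $\Omega$ according to

$$
\nu_i^2(t)=\frac{\nu_i^2}{\lambda^4}-\frac{\ddot\lambda}{\lambda},\qquad a_{\rm s}(t)=\lambda a_{\rm s}. \tag{3}
$$

For $\lambda=1+\epsilon$ with small $\epsilon\propto e^{-i\omega t}$, this means $\delta\omega_i^2=(\omega^2-4\nu_i^2)\epsilon$. Scale-invariant gases need no modulation of $a_{\rm s}$. They include ideal gases, the unitary Fermi gas and, apart from its logarithmic anomaly, the 2D Bose gas. At zero field, this drive is known to dilate the cloud by $\lambda$ [8].

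In a magnetic field, the drive is exactly equivalent to holding the $\nu_i$ fixed and rotating the trap at the variable rate $\Omega\lambda^2/2$ (see Supplementary information). To first order in $\epsilon$, and to all orders in $\Omega$, it follows that

$$
\boxed{\;(\omega_x^2-\omega_y^2)\langle xy\rangle=R(\omega)\,\Omega\,\langle x^2+y^2\rangle\,\dot\epsilon ,\qquad R(\omega)=\frac{\Theta(\omega)}{\Theta_{\rm rig}}\;} \tag{4}
$$

The first equality defines the Hall coefficient $R$ relative to the imposed dilation. By equation (1), $R=1$ corresponds at weak field to the ordinary Hall resistivity $B^*/q^*n$. The second equality is our main result. The dynamic moment of inertia $\Theta(\omega)$ is the linear response of $\langle L\rangle$ to a perturbation $-f(t)L$, evaluated at the working field, and $\Theta_{\rm rig}=M\langle x^2+y^2\rangle$.

A Hall coefficient is an off-diagonal response, so in general its sign is unconstrained. It does reverse for lattice bosons [9]. Equation (4) turns it into a diagonal response, whose spectral weights are positive:

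$$
R(\omega)=\sum_k\frac{r_k}{\omega_k^2-(\omega+i0)^2},\qquad r_k\ge0,\qquad \sum_kr_k=\beta\Delta,\qquad\sum_kr_k\omega_k^2=\Delta^2 . \tag{5}
$$

Here $\Delta=\omega_y^2-\omega_x^2$, and $\beta=\langle x^2-y^2\rangle/\langle x^2+y^2\rangle$ is the equilibrium deformation of the cloud. Two bounds on the static coefficient hold:

$$
R(0)\ge\beta^2>0\quad\text{(any gas, any field)},\qquad R(0)\le1\quad\text{(spinless bosons, }\Omega\to0). \tag{6}
$$

Thus neither vortices nor temperature nor interactions can reverse $R(0)$, or even push it below the irrotational value $\beta^2$. Both bounds are optimal at every deformation. They transfer to the Hall effect two classic constraints on rotational inertia, Leggett's variational bound [10] and the diamagnetism of bosons [11].

In the two-fluid model with a local density approximation, the familiar expression for the moment of inertia (compare ref. [12]) gives, at weak field,

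$$
R(0)=1-(1-\beta^2)f_{\rm s}, \tag{7}
$$

where $f_{\rm s}$ is the superfluid fraction weighted by $x^2+y^2$. The static Hall coefficient of a nearly round cloud is therefore its normal fraction. A bar-shaped cloud is much less informative. The effective trap frequencies of ref. [1], 6.1 and 42.5 Hz, give $\beta\approx0.96$ once $x$ is rescaled to absorb the anisotropic Raman mass. Every Bose cloud with that deformation has $0.92\le R(0)\le1$ at weak field, whether it is superfluid or not.

Exact statements also hold for other drives, including the modulation of $\omega_x$ alone used in ref. [1]. In a scale-invariant gas, for any state and any time-dependent trap frequencies,

$$
\Omega(\omega_x^2-\omega_y^2)\langle xy\rangle=\sum_i\Big[\frac12\frac{d^3}{dt^3}+2\nu_i^2\frac{d}{dt}+\frac{d\omega_i^2}{dt}\Big]\langle x_i^2\rangle . \tag{8}
$$

The longitudinal signals then fix the Hall signal at any amplitude. For arbitrary $V$, without scale invariance, the linear response to a slow modulation of $\omega_x$ is

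$$
\langle xy\rangle=\frac1\Delta\Big(\frac{\partial\langle x^2\rangle}{\partial\Omega}\Big)_{\nu_i}\frac{d\omega_x^2}{dt}\qquad(\omega\to0). \tag{9}
$$

The occupied orbital levels are assumed nondegenerate, and their populations are held fixed in the derivative. Like Středa's formula for insulators [13], equation (9) expresses Hall transport as the field derivative of an equilibrium density. Here it applies to compressible trapped gases.

For a 3D BEC driven along $\mathbf e_x$ at finite frequency, we use ideal hydrodynamics with chemical potential $\mu\propto n^\gamma$, where $\gamma=1$ for a BEC. Stationary states and modes are known in the irrotational and diffused-vorticity limits [14]. We allow any uniform vorticity between these limits, in a cloud elongated along the weaker in-plane axis, and find

$$
\langle xy\rangle=\langle x^2\rangle\,\frac{\mathcal N(\omega)}{\mathcal D(\omega)}\,\frac{d\omega_x^2}{dt}, \tag{10}
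$$

with $\mathcal N$ and $\mathcal D$ given in equation (M.12). We prove that $\mathcal D(0)>0$, and that $\mathcal N(\omega)>0$ whenever $\omega<\sqrt2\min(\omega_y,\omega_z)$. In this range the signal can change sign only by passing through a resonance. The range extends to 60 Hz in ref. [1], where the field dependence was measured at 12 Hz. That work reported calculations showing no sign reversal in the diffused-vorticity limit. Our proof covers every field, aspect ratio and intermediate vorticity.

Equation (10) also quantifies the role of irrotationality. At weak field and low frequency, the signal of a vortex-free BEC exceeds that of an ordinary inviscid fluid by the factor $1+10r/[(1+r)(4+r)]$, where $r=\omega_x^2/\omega_y^2$. This factor is 1.05 for the trap of ref. [1], and tends to 2 in a round trap.

The absence of sign reversal under the single-axis drive depends on conservation of circulation. Suppose instead that the drive is slow enough for the vortex number to adjust, so that the coarse-grained fluid stays at rest, and that only the trap and the field exert torques. For a BEC, equation (1) then gives

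$$
\langle xy\rangle=\frac{\Omega\langle x^2\rangle}{10\,\omega_x^2\omega_y^2}\;\frac{4\omega_y^2-\omega_x^2}{\omega_y^2-\omega_x^2}\;\frac{d\omega_x^2}{dt}. \tag{11}
$$

The coefficient is negative for $\omega_y<\omega_x<2\omega_y$. In this window, a relaxed vortex fluid and a vortex-free superfluid tilt in opposite directions under the same drive.

These results are theoretical, and they differ in scope. Equations (4)–(6), (8) and (9) are many-body statements that use no mean-field or hydrodynamic approximation. Equations (7), (10) and (11) hold within the stated fluid models, which omit the slow modes of individual vortices [15]. Reaching $R(0)$ requires a drive slower than the slowest motion of $L$, whereas equations (4), (5) and (8) have no such restriction. Equation (4) thus lets a Hall measurement determine rotational inertia where no reliable fluid model exists, for example across the 2D superfluid transition or in small quantum Hall droplets.

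## Supplementary information

### Torque balance

With $q^*\mathbf A^*=(m\Omega/2)(-y,x,0)$, expanding $(\mathbf p-q^*\mathbf A^*)^2/2m$ gives equation (2). The two angular momenta are related by $L=L_{\rm m}+(m\Omega/2)\sum_j(x_j^2+y_j^2)$. Only the trap anisotropy fails to commute with $L$. Writing $Q=\sum_jx_jy_j$, we have

$$
[H,L]=i\hbar m\Delta\,Q,\qquad\frac{d\langle L\rangle}{dt}=-M\Delta\langle xy\rangle . \tag{M.1}
$$

This is equation (1), and it remains valid for time-dependent trap frequencies. It also shows that $\langle xy\rangle=0$ in equilibrium.

### Dilation in a magnetic field

Let the interaction vary as $V_t(\{\mathbf r_j\})=\lambda^{-2}V(\{\mathbf r_j/\lambda\})$. In $d$ dimensions, we apply the scaling transformation of ref. [8]:

$$
\Psi(\{\mathbf r_j\},t)=\lambda^{-dN/2}\exp\Big(\frac{im\dot\lambda}{2\hbar\lambda}\sum_jr_j^2\Big)\Phi(\{\mathbf s_j\},\tau),\qquad\mathbf s_j=\frac{\mathbf r_j}{\lambda},\qquad d\tau=\frac{dt}{\lambda^2}.
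$$

For zero-range interactions, the condition on $V_t$ becomes $a_{\rm s}(t)=\lambda a_{\rm s}$. Indeed, the phase depends quadratically on each pair separation, so $\Phi$ obeys the contact boundary condition with the original $a_{\rm s}$.

Define $G=-i\hbar(\sum_j\mathbf s_j\cdot\nabla_{\mathbf s_j}+dN/2)$. After removal of the prefactor, the time derivative and the kinetic energy act on $\Phi$ as

$$
\begin{aligned}
i\hbar\partial_t&\to\frac{i\hbar}{\lambda^2}\partial_\tau+\frac{\dot\lambda}{\lambda}G+\frac m2\Big(\frac{\dot\lambda^2}{\lambda^2}-\frac{\ddot\lambda}{\lambda}\Big)\sum_jr_j^2,\\
\sum_j\frac{\mathbf p_j^2}{2m}&\to-\frac{\hbar^2}{2m\lambda^2}\sum_j\nabla_{\mathbf s_j}^2+\frac{\dot\lambda}{\lambda}G+\frac m2\frac{\dot\lambda^2}{\lambda^2}\sum_jr_j^2 .
\end{aligned}
$$

The terms in $G$ and $\dot\lambda^2$ cancel between the two sides of the Schrödinger equation, and the drive (3) cancels the term in $\ddot\lambda$. The remaining kinetic, trap and interaction terms all carry a factor $\lambda^{-2}$. The field term does not, because $L$ commutes with both the dilation and the phase factor. Multiplying by $\lambda^2$ gives

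$$
i\hbar\partial_\tau\Phi=\Big[H_0-\frac\Omega2(\lambda^2-1)L\Big]\Phi,\qquad\langle L\rangle_\Psi=\langle L\rangle_\Phi , \tag{M.2}
$$

where $H_0$ is the undriven Hamiltonian, including the field. Equation (M.2) holds at any amplitude and for every initial state, and hence for thermal mixtures.

To first order in $\epsilon$, the perturbation is $-\Omega\epsilon L$. The difference between $\tau$ and $t$ matters only at second order, because the unperturbed state is stationary. Therefore $\delta\langle L\rangle=\Theta(\omega)\Omega\epsilon$. Inserting this in equation (M.1) proves equation (4).

### Sum rules and bounds

Let $H_0$ have energies $E_n$ and populations $p_n$. Label by $k$ the pairs $(n,l)$ with $\hbar\omega_k=E_l-E_n>0$. The Kubo formula for $\Theta(\omega)$ has the form (5), with

$$
r_k=\frac{2(p_n-p_l)\,\omega_k|L_{ln}|^2}{\hbar\,\Theta_{\rm rig}}\ge0 . \tag{M.3}
$$

The sum rules follow as they do at zero field [7]. Any Hermitian $O$ satisfies

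$$
\sum_k2(p_n-p_l)\hbar\omega_k|O_{ln}|^2=\langle[O,[H_0,O]]\rangle .
$$

For $O=L$, equation (M.1) and $[L,Q]=-i\hbar\sum_j(x_j^2-y_j^2)$ give $\sum_kr_k=\beta\Delta$. For $O=Q$, the field term drops out because $[L,Q]$ commutes with $Q$, leaving $[Q,[H_0,Q]]=(\hbar^2/m)\sum_j(x_j^2+y_j^2)$. Equation (M.1) also gives $\omega_k|L_{ln}|=m|\Delta||Q_{ln}|$, so $\sum_kr_k\omega_k^2=\Delta^2$. Some $r_k$ is therefore positive, and hence $\beta\Delta>0$.

With weights $r_k$, the mean of $\omega_k^2$ is $\omega_*^2=\Delta/\beta$. For $\omega$ below every line of nonzero weight, Jensen's inequality gives

$$
R(\omega)\ge\frac{\beta\Delta}{\omega_*^2-\omega^2}=\frac{\beta^2\omega_*^2}{\omega_*^2-\omega^2}. \tag{M.4}
$$

Setting $\omega=0$ proves the lower bound in (6). Equality holds exactly when all the weight lies at one frequency.

For the upper bound, we use the diamagnetic inequality [11]. It states that, for spinless bosons with velocity-independent potentials, the free energy at fixed $\omega_i$ satisfies $\mathcal F(\Omega)\ge\mathcal F(0)$ at every temperature. At zero field, time reversal gives $\langle L\rangle=0$. Second-order perturbation theory in equation (2) then yields

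$$
\mathcal F(\Omega)-\mathcal F(0)=\frac{\Omega^2}{8}\Big[\Theta_{\rm rig}-\Theta(0)-\frac1{k_{\rm B}T}\sum_{E_l=E_n}p_n|L_{ln}|^2\Big]+o(\Omega^2). \tag{M.5}
$$

The last sum is nonnegative, so $\Theta(0)\le\Theta_{\rm rig}$. The sum vanishes for nondegenerate levels, and in particular for the bosonic ground state.

To show optimality, take the ideal gas as $\Omega\to0$. Only the two frequencies $|\omega_x\pm\omega_y|$ carry weight, so the two sum rules determine

$$
R(0)=\frac{2\beta(\omega_x^2+\omega_y^2)}{\Delta}-1 .
$$

The Bose ground state has $\beta=(\omega_y-\omega_x)/(\omega_y+\omega_x)$, which gives $R(0)=\beta^2$. At high temperature, $\beta\to\Delta/(\omega_x^2+\omega_y^2)$, which gives $R(0)\to1$. Each family covers all $0<|\beta|<1$.

In the two-fluid model, the normal component is at rest and the superfluid mass density $\rho_{\rm s}$ depends only on the trap potential. The flow

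$$
\mathbf v_{\rm s}=\Omega\,\frac{(\omega_y^2y,\,-\omega_x^2x,\,0)}{\omega_x^2+\omega_y^2}
$$

has vorticity $-\Omega$, as irrotationality requires. It satisfies continuity because it is divergence-free and tangent to the equipotentials. Its kinetic energy is $(\Omega^2/8)(1-\beta^2)\int\rho_{\rm s}(x^2+y^2)\,d\mathbf r$, with $\beta=\Delta/(\omega_x^2+\omega_y^2)$. Equating this to (M.5) for nondegenerate levels gives equation (7).

### Arbitrary drives

Let $V$ be scale-invariant and time-independent. Since $L$ commutes with $\sum_jr_j^2$ and with dilations, the virial identity keeps its zero-field form [8]:

$$
\frac M2\frac{d^2\langle r^2\rangle}{dt^2}=2\Big\langle\sum_j\frac{\mathbf p_j^2}{2m}+V\Big\rangle-M\sum_i\nu_i^2\langle x_i^2\rangle=2\langle H\rangle+\Omega\langle L\rangle-2M\sum_i\nu_i^2\langle x_i^2\rangle .
$$

Differentiating once more, and using equation (M.1) with $d\langle H\rangle/dt=(M/2)\sum_i\langle x_i^2\rangle\,d\omega_i^2/dt$, gives equation (8).

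Now let $V$ be arbitrary and the occupied orbital levels nondegenerate. The $\omega\to0$ Kubo formula is then the static first-order change of $\langle L\rangle$ at fixed $p_n$. Regard $\bar E=\sum_np_nE_n$ as a function of the $\nu_i^2$ and $\Omega$. The Hellmann–Feynman theorem gives $\partial\bar E/\partial\nu_x^2=M\langle x^2\rangle/2$ and $\partial\bar E/\partial\Omega=-\langle L\rangle/2$. Equality of the mixed derivatives implies

$$
\frac{\partial\langle L\rangle}{\partial\omega_x^2}=-M\Big(\frac{\partial\langle x^2\rangle}{\partial\Omega}\Big)_{\nu_i}. \tag{M.6}
$$

Together with equation (M.1), this proves equation (9).

### Hydrodynamics with uniform vorticity

The Euler equation in the trap potential $U$ is $D\mathbf v/Dt=\Omega\,\mathbf v\times\mathbf e_z-\nabla(U+\mu)/m$, with $\mu\propto n^\gamma$ and $\gamma>0$. Following Dyson [16], we consider flows $\mathbf r=F(t)\mathbf r_0$. The reference density is $n_0\propto(1-r_0^2/R_0^2)^{1/\gamma}$, scaled so that $\langle r_{0i}r_{0j}\rangle=\delta_{ij}$.

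Continuity gives $n=n_0/\det F$. The pressure force is then $-\nabla\mu/m=\gamma E_{\rm int}(F^{-1})^{\mathsf T}\mathbf r_0$, where $E_{\rm int}\propto(\det F)^{-\gamma}$. Every term in the Euler equation is linear in $\mathbf r_0$, so it reduces exactly to the equations of motion of

$$
\mathcal L=\tfrac12\langle v^2\rangle+\tfrac\Omega2\langle xv_y-yv_x\rangle-\tfrac12\sum_i\omega_i^2\langle x_i^2\rangle-E_{\rm int}.
$$

Write $F=\mathsf R(\theta)\,{\rm diag}(a,b,c)\,\mathsf R(\varphi)$, where $\mathsf R$ is a rotation about $\mathbf e_z$. Then $a,b,c$ are the rms radii and $\theta$ is the tilt. With $S=a^2+b^2$, $s=ab$ and $\beta=(a^2-b^2)/S$,

$$
\langle v^2\rangle=\dot a^2+\dot b^2+\dot c^2+S(\dot\theta^2+\dot\varphi^2)+4s\dot\theta\dot\varphi,\qquad\langle xv_y-yv_x\rangle=S\dot\theta+2s\dot\varphi .
$$

The angle $\varphi$ is cyclic. Its conserved momentum is proportional to the canonical circulation:

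$$
C=S\dot\varphi+2s\dot\theta+\Omega s=s\,[(\nabla\times\mathbf v)_z+\Omega].
$$

Irrotational flow has $C=0$, and diffused vorticity has $C=\Omega s$ in equilibrium. In terms of $w=(\Omega s-C)/S$, the states between these limits satisfy

$$
0\le w\le\Omega s/S . \tag{M.7}
$$

Eliminating $\dot\varphi$ gives the Routhian

$$
\mathcal L-C\dot\varphi=\tfrac12(\dot a^2+\dot b^2+\dot c^2)+\tfrac12\beta^2S\dot\theta^2+\ell\dot\theta-\tfrac12\Delta\beta S\sin^2\theta-E, \tag{M.8}
$$

where

$$
\ell=\tfrac12\Omega S-2sw,\qquad E=\tfrac12\big(Sw^2+\omega_x^2a^2+\omega_y^2b^2+\omega_z^2c^2\big)+E_{\rm int}.
$$

At fixed $C$, the derivatives we need are

$$
a\partial_aw=\frac{u_a}S,\qquad b\partial_bw=\frac{u_b}S,\qquad a\partial_a\ell=\beta h_a,\qquad b\partial_b\ell=-\beta h_b,
$$

with $u_a=\Omega s-2wa^2$, $u_b=\Omega s-2wb^2$, $h_a=\Omega a^2+2sw$ and $h_b=\Omega b^2+2sw$.

Stationary states aligned with the trap have $\theta=0$ and

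$$
(\omega_x^2-w^2)a^2+\Omega sw=(\omega_y^2-w^2)b^2+\Omega sw=\omega_z^2c^2=\gamma E_{\rm int}\equiv\Pi . \tag{M.9}
$$

Hence $\omega_x^2-w^2$ and $\omega_y^2-w^2$ have the same sign, and $\omega_*^2=\Delta/\beta=\omega_x^2+\omega_y^2-2w^2$. A cloud elongated along the weaker axis has $\Delta/\beta>0$, and therefore $w<\min(\omega_x,\omega_y)$. The minimum of $E$ is of this type, since exchanging $a$ and $b$ changes only the trap energy.

Now apply the drive $\delta\omega_x^2\propto e^{-i\omega t}$, and let $\alpha_a,\alpha_b,\alpha_c$ be the relative changes of the radii. The linearized equation for $c$ gives

$$
\alpha_c=-\frac{\gamma\omega_z^2(\alpha_a+\alpha_b)}{(2+\gamma)\omega_z^2-\omega^2}.
$$

With $\langle xy\rangle=\beta S\theta$, the remaining equations are

$$
\begin{aligned}
(\omega_*^2-\omega^2)\langle xy\rangle&=i\omega(h_a\alpha_a-h_b\alpha_b),\\
K\begin{pmatrix}\alpha_a\\\alpha_b\end{pmatrix}&=-\frac{i\omega\langle xy\rangle}{S}\begin{pmatrix}h_a\\-h_b\end{pmatrix}-a^2\delta\omega_x^2\begin{pmatrix}1\\0\end{pmatrix}.
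\end{aligned} \tag{M.10}
$$

The symmetric matrix $K$ collects the second logarithmic derivatives of $E$, the inertial terms and the contribution of $\alpha_c$:

$$
\begin{aligned}
K_{aa}&=u_a^2/S+\Omega sw+\Gamma+(2\omega_x^2-2w^2-\omega^2)a^2,\\
K_{bb}&=u_b^2/S+\Omega sw+\Gamma+(2\omega_y^2-2w^2-\omega^2)b^2,\\
K_{ab}&=u_au_b/S+\Omega sw+\Gamma,\qquad\Gamma=\gamma\Pi\,\frac{2\omega_z^2-\omega^2}{(2+\gamma)\omega_z^2-\omega^2}.
\end{aligned} \tag{M.11}
$$

Solving equations (M.10) gives equation (10), with

$$
\begin{aligned}
\mathcal N&=h_aK_{bb}+h_bK_{ab},\\
\mathcal D&=(\omega_*^2-\omega^2)\det K-\frac{\omega^2}{S}\big(h_a^2K_{bb}+2h_ah_bK_{ab}+h_b^2K_{aa}\big).
\end{aligned} \tag{M.12}
$$

As a check, in a round trap $\mathcal D=0$ reproduces the known quadrupole frequencies [14]. These are $\sqrt2\,\nu_x\pm\Omega$ for $C=0$, and $(2\nu_x^2-\Omega^2/4)^{1/2}\pm\Omega/2$ for $C=\Omega s$. Also, setting $\alpha_a=\alpha_b=\epsilon$ in the first line of (M.10), as appropriate for a dilation at weak field, saturates the many-body bound (M.4).

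### Sign of the hydrodynamic signal

At $\omega=0$, the matrix $K$ is the sum of two positive semidefinite matrices of rank at most one and a positive diagonal matrix. Thus $\mathcal D(0)=\omega_*^2\det K>0$.

Using $h_au_b+h_bu_a=sS(\Omega^2-4w^2)$, the numerator becomes

$$
\mathcal N=s\big[\Omega^3s+\Omega^2w\beta S-2\Omega sw^2+4w^3b^2\big]+h_ab^2(2\omega_y^2-\omega^2)+(h_a+h_b)\Gamma . \tag{M.13}
$$

Equation (M.7) gives $wS\le\Omega s$ and $w^2\le\Omega^2(1-\beta^2)/4$. The square bracket is therefore at least

$$
\Omega^3s\big[1-|\beta|-\tfrac12(1-\beta^2)\big]=\tfrac12\Omega^3s(1-|\beta|)^2>0 .
$$

The other two terms of (M.13) are positive for $\omega^2<2\min(\omega_y^2,\omega_z^2)$. This proves $\mathcal N>0$ in that range. Since $\mathcal D$ is continuous there, the signal can change sign only where $\mathcal D=0$.

At leading order in $\Omega$, the radii and $\mathcal D$ are independent of $C$. For $\gamma=1$ and $\omega\to0$, equation (M.13) reduces to $\mathcal N=\tfrac23\Pi(4h_a+h_b)$. Its values at $w=\Omega s/S$ and $w=0$ have the ratio $1+10s^2/[S(4a^2+b^2)]$. With $b^2/a^2=r$, this is the factor quoted in the main text.

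Finally, let the circulation relax so that $w=0$ throughout a slow drive. Then $\langle L_{\rm m}\rangle$ vanishes in each instantaneous equilibrium, and equation (1) gives $\langle xy\rangle=-\Omega\dot S/(2\Delta)$ to first order in the drive rate. For $\gamma=1$, equation (M.9) gives $a^2=\Pi/\omega_x^2$, $b^2=\Pi/\omega_y^2$ and $\Pi\propto(\omega_x\omega_y\omega_z)^{2/5}$. Hence $\partial S/\partial\omega_x^2=(b^2-4a^2)/(5\omega_x^2)$, which yields equation (11).
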